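\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Closed form of the global potential and stationary distributions of chemical reaction networks with local detailed balance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jia, Jiang, and Li showed that a reaction network with local detailed balance has a global potential $U$, which agrees with the quasi-potential inside each basin of attraction. We determine exactly which functions arise in this way. All of them are, up to an affine term, finite sums of terms $\pm\ell\log\ell$ with $\ell$ affine. We then prove that $U$ gives the exponential order of the ratios of stationary probabilities, across all basins and up to the boundary, whenever the compatibility class has finitely many boundary equilibria. The Markov chain need not be reversible. The boundary hypothesis cannot be dropped: we construct a network with local detailed balance whose stationary distribution gives exponentially small mass to a neighborhood of the unique global minimizer of $U$. Finally, we show that stochastic detailed balance, under which no boundary hypothesis is needed, is equivalent to finitely many polynomial equations in the rate constants.
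\end{abstract}

\section{Introduction}
A well-mixed reaction system of size $V$ is described by a Markov chain on the molecule counts. On bounded time intervals, the concentrations converge as $V\to\infty$ to a solution of the mass action equations \cite{kurtz}. When these equations have several attractors, the limit does not tell us which of them the stochastic system prefers. This is decided by the stationary distribution $\pi^V$, and at leading order by the limit of $-V^{-1}\log\pi^V$. Anderson, Craciun, Gopalkrishnan, and Wiuf \cite{acgw} computed this limit for complex balanced networks and for birth-death networks. In both cases $\pi^V$ is known explicitly.

Joshi \cite{joshi} observed that the Markov chain can be reversible, a property called stochastic detailed balance, even if the network is not detailed balanced in the classical sense. Jia, Jiang, and Li \cite{jjl} introduced the still weaker condition of local detailed balance. Their main theorem constructs, under this condition, a global potential $U$ by integrating a closed one-form, and identifies $U$ with the quasi-potential on each basin of attraction, up to a constant depending on the basin. Gao and Liu studied the associated symmetry of the Hamiltonian \cite{gl1} and showed that reversible invariant measures give rise to semicontinuous viscosity solutions of the stationary Hamilton-Jacobi equation \cite{gl2}. Very recently, the existence of $\pi^V$ for fixed $V$ was established for all weakly reversible networks \cite{cc,pdzl}. These works leave two questions open. Which functions are global potentials? Does $U$ describe $\pi^V$ when the chain is not reversible?

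Our first main result answers the first question completely. Every global potential is an elementary function of a rigid form, and every function of that form occurs (Theorem \ref{thm:form}). The factorization argument at the start of the proof goes back to Horn; see Kapranov \cite{kapranov} and Huh \cite[Lemma 16]{huh}. What we add is its application to reaction networks, the sign constraints imposed by mass action, and the converse.

Our second main result is that $U$ describes the ratios of stationary probabilities on the whole closed compatibility class, provided that the class has finitely many boundary equilibria (Theorem \ref{thm:stat}). On bounded classes this gives a full large deviation principle. No formula for $\pi^V$ is available here. We assume neither nondegeneracy of the equilibria nor the asiphonic and strongly endotactic conditions of the sample path theory \cite{ade}, and we work directly with the stationary master equation. It is natural to expect that local detailed balance alone should suffice. Our third main result is that this is false, and that $U$ can even point to the wrong attractor (Theorem \ref{thm:counter}). In addition, we replace the sufficient conditions for stochastic detailed balance in \cite{joshi} and \cite[Theorem 3.13]{jjl} by a finite necessary and sufficient condition (Theorem \ref{thm:sdb}).

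Section 2 sets up the model. Section 3 states the criterion for stochastic detailed balance, and Section 4 states the three results on the global potential. Sections 5--8 contain the proofs.

\section{Model and preliminary results}
We consider mass action networks with $d$ species. All networks are reversible: if $\nu\to\nu'$ is a reaction, then so is $\nu'\to\nu$. Let $\Omega=\{\pm\omega_1,\dots,\pm\omega_r\}$ be the set of reaction vectors, $\Lambda$ the lattice they generate, and $\Sp$ their real span. For $\omega\in\Omega$, put
\[
f_\omega(x)=\sum k\,x^\nu,\qquad \lambda_\omega(n)=\sum k\,V^{1-|\nu|}(n)_\nu .
\]
Here the sums run over the reactions $\nu\to\nu+\omega$, with rate constants $k>0$, and we write $|\nu|=\sum_j\nu_j$ and $(n)_\nu=\prod_jn_j(n_j-1)\cdots(n_j-\nu_j+1)$. The deterministic model, the generator of the stochastic model on $\Z^d_{\ge0}$, and the Hamiltonian are
\begin{gather*}
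\dot x=b(x):=\sum_{\omega}f_\omega(x)\omega,\qquad
\cL F(n)=\sum_\omega\lambda_\omega(n)[F(n+\omega)-F(n)],\\
H(x,\theta)=\sum_\omega f_\omega(x)(e^{\omega\cdot\theta}-1).
\end{gather*}
When $n/V$ stays bounded, $\lambda_\omega(n)=Vf_\omega(n/V)+O(1)$. An \emph{edge} is a pair $e=(n,n+\omega)$ with $\lambda_\omega(n)>0$. Its reversal $\bar e$ is again an edge.

\begin{definition}[\cite{joshi,jjl}]
A network satisfies \emph{stochastic detailed balance} if, for every $V>0$, the chain has a positive reversible measure. It satisfies \emph{local detailed balance} if the functions $F_p=\log(f_{\omega_p}/f_{-\omega_p})$ on $\R^d_{>0}$ obey $\omega_q\cdot\nabla F_p=\omega_p\cdot\nabla F_q$ for all $p,q$, and $\sum_p\xi_pF_p=0$ for all $\xi\in\Z^r$ with $\sum_p\xi_p\omega_p=0$.
\end{definition}

Fix $x^0\in\R^d_{>0}$. Its compatibility class is $P=(x^0+\Sp)\cap\R^d_{\ge0}$, and we write $P^\circ=P\cap\R^d_{>0}$ and $\partial P=P\setminus P^\circ$.

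\begin{theorem}[{\cite[Theorems 3.5 and 4.1]{jjl}}]\label{thm:jjl}
Stochastic detailed balance implies local detailed balance. Under local detailed balance, there is a smooth function $U$ on $P^\circ$, the \emph{global potential}, unique up to a constant, such that
\begin{equation}\label{eq:U}
\omega\cdot\nabla U=\log(f_{-\omega}/f_\omega),\qquad\omega\in\Omega.
\end{equation}
If $y\in P^\circ$ is attracted to an equilibrium $c\in P^\circ$, then the quasi-potential from $c$ to $y$ is $U(y)-U(c)$.
\end{theorem}

Conversely, local detailed balance clearly holds if \eqref{eq:U} has a smooth solution on $\R^d_{>0}$.

Let $\omega^+$ and $\omega^-$ be the positive and negative parts of $\omega$. A pair of reactions with vectors $\pm\omega$ has the form $\kappa+\omega^-\rightleftharpoons\kappa+\omega^+$ with $\kappa\in\Z^d_{\ge0}$. Hence
\[
f_\omega(x)=x^{\omega^-}Q_\omega(x),
\]
where $Q_\omega$ and $Q_{-\omega}$ are nonzero polynomials with positive coefficients and \emph{the same monomials}. Any such polynomials define a reversible network. In particular, $g_\omega=\log(Q_{-\omega}/Q_\omega)$ is bounded on $\R^d_{>0}$.

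We need $U$ also on $\partial P$ and on nearby classes. Using a basis of $\Lambda$, fix a linear map $\xi:\Sp\to\R^r$ with $\sum_p\xi_p(s)\omega_p=s$ and $\xi(\Lambda)\subset\Z^r$. Let $s=s(x)$ be the orthogonal projection of $x-x^0$ onto $\Sp$. On the convex set $\mathcal D=\{x\in\R^d_{\ge0}:x-s\in\R^d_{>0}\}$, which contains $P$, define
\begin{equation}\label{eq:G}
U(x)=\sum_jx_j(\log x_j-1)+G(x),\qquad G(x)=\sum_p\xi_p(s)\int_0^1g_{\omega_p}(x-ts)\,\dd t.
\end{equation}
Under local detailed balance, Theorem \ref{thm:jjl}, applied to each class, shows that $\omega\cdot\nabla G=g_\omega$ at positive points. Thus \eqref{eq:G} extends the global potential. The function $G$ is smooth at positive points, continuous on $\mathcal D$ by dominated convergence, and Lipschitz in the directions of $\Sp$. Since $|G(x)|\le C\|s\|$, we have $U(x)\to\infty$ as $\|x\|\to\infty$.

Finally, fix initial states $n^0=n^0(V)$ with $n^0/V\to x^0$, and let $\Gamma_V$ be the communicating class of $n^0$. For large $V$ we have $\Gamma_V/V\subset\mathcal D$. The chain of a weakly reversible network is non-explosive and positive recurrent on each communicating class \cite[Theorem 3.1]{cc}, \cite{pdzl}, so $\Gamma_V$ carries a unique stationary distribution $\pi^V$. It satisfies
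\begin{equation}\label{eq:bal}
\sum_\omega\pi(n-\omega)\lambda_\omega(n-\omega)=\pi(n)\sum_\omega\lambda_\omega(n),\qquad n\in\Gamma_V.
\end{equation}
Equation \eqref{eq:bal} implies $\sum_n\pi(n)\cL F(n)=0$ whenever $F$ is constant outside a finite set. Below, $C$ and $c$ denote positive constants that do not depend on $V$, and $V$ is assumed large except in Sections 3 and 5.

\section{Stochastic detailed balance for chemical reaction networks}
Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a word with letters in $\Omega$, and let $s_i=\gamma_1+\dots+\gamma_i$. We call $\gamma$ \emph{closed} if $s_k=0$. Define the rational function of $(n,V)$
\[
R_\gamma(n)=\prod_{i=1}^k\frac{\lambda_{\gamma_i}(n+s_{i-1})}{\lambda_{-\gamma_i}(n+s_i)}.
\]
Fix a basis of the lattice $\{z\in\Z^r:\sum_pz_p\omega_p=0\}$. The \emph{basic cycles} are the words $(\omega_p,\omega_q,-\omega_p,-\omega_q)$ with $p<q$ and, for each basis vector $z$, the word that lists $|z_p|$ copies of $\mathrm{sgn}(z_p)\omega_p$ for $p=1,\dots,r$. There are $\binom r2+r-\dim\Sp$ of them.

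\begin{theorem}\label{thm:sdb}
A network satisfies stochastic detailed balance if and only if $R_\gamma\equiv1$ for every basic cycle $\gamma$.
\end{theorem}
\begin{proof}
See Section \ref{sec:sdb}.
\end{proof}

After clearing denominators and comparing coefficients, this is a finite system of polynomial equations in the rate constants.

\section{Global potential and stationary distributions}
We first list all global potentials. The logarithm denotes its principal branch.

\begin{theorem}\label{thm:form}
Fix $\Omega$ and $P$. A function $U$ on $P^\circ$ is the global potential of some network with reaction vectors $\Omega$ and local detailed balance if and only if
\begin{equation}\label{eq:form}
U(x)=\sum_{j=1}^dx_j\log x_j+\ell_0(x)+\sum_{k=1}^{k_0}\sigma_k\,\ell_k(x)\log\ell_k(x),
\end{equation}
where $k_0\ge0$, $\ell_0$ is a real affine function, $\sigma_k=\pm1$, and $\ell_k(x)=a_k\cdot x+\beta_k$, subject to the following conditions:\\
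(a) $a_k\in\R^d_{\ge0}\setminus\{0\}$, $a_k\cdot\omega\in\Z$ for all $\omega\in\Omega$, and $\beta_k\in\mathbb C\setminus(-\infty,0)$.\\
(b) The non-real $\ell_k$ occur in complex conjugate pairs with equal signs $\sigma_k$.\\
(c) The last sum in \eqref{eq:form} is Lipschitz on $P^\circ$.
\end{theorem}
\begin{proof}
See Section \ref{sec:form}.
\end{proof}

\begin{remark}
If $\Sp=\R^d$, the proof shows that (c) is a linear condition: $\sum\sigma_ka_k=0$ over each group of indices for which $(a_k,\beta_k)$ has the same support. The case $k_0=0$ is the classical free energy. Conjugate pairs produce the arctangents seen in \cite[Example 4.8]{jjl}.
\end{remark}

Theorem \ref{thm:jjl} interprets $U(y)-U(c)$ for $y$ in the basin of $c$. The next theorem interprets $U(y)-U(x)$ for any two points of the closed class.

\begin{theorem}\label{thm:stat}
Suppose that one of the following conditions holds:\\
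(a) The network satisfies local detailed balance, and $\partial P$ contains only finitely many equilibria of the deterministic model.\\
(b) The network satisfies stochastic detailed balance.\\
Then for all $x,y\in P$ and all $n_V,n'_V\in\Gamma_V$ with $n_V/V\to x$ and $n'_V/V\to y$,
\begin{equation}\label{eq:ratio}
\lim_{V\to\infty}\frac1V\log\frac{\pi^V(n_V)}{\pi^V(n'_V)}=U(y)-U(x).
\end{equation}
If, in addition, the laws of $n/V$ under $\pi^V$ are tight as $V\to\infty$, then
\begin{equation}\label{eq:abs}
\lim_{V\to\infty}-\frac1V\log\pi^V(n_V)=U(x)-\min_PU.
\end{equation}
In case (b), and in case (a) with $P$ bounded, these laws are tight and satisfy a large deviation principle with speed $V$ and good rate function $U-\min_PU$ (infinite off $P$).
\end{theorem}
\begin{proof}
See Section \ref{sec:stat}.
\end{proof}

\begin{remark}
The boundary condition in (a) holds for every asiphonic network, because the species absent at a boundary equilibrium form a siphon. It also holds whenever $\dim\Sp=1$, as in the non-reversible chain of \cite[Example 3.9]{jjl}. Under (a), we prove \eqref{eq:ratio} for arbitrary positive solutions of \eqref{eq:bal}, so recurrence plays no role. We do not prove tightness in case (a) when $P$ is unbounded.
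\end{remark}

One half-line of boundary equilibria is enough to destroy the conclusion.

\begin{theorem}\label{thm:counter}
There is a three-species network with local detailed balance and $P=\R^3_{\ge0}$ that has the following properties:\\
(a) Its boundary equilibria form a half-line.\\
(b) Its global potential has a unique global minimizer $x^*$, and $x^*\in P^\circ$.\\
(c) For some neighborhood $O$ of $x^*$ and all large $V$, we have $\pi^V(n/V\in O)\le e^{-V/3}$.\\
(d) Formula \eqref{eq:ratio} fails.
\end{theorem}
\begin{proof}
See Section \ref{sec:counter}.
\end{proof}

\section{Proof of Theorem \ref{thm:sdb}}\label{sec:sdb}
We treat $R_\gamma$ as a cocycle, as is customary in the theory of hypergeometric terms \cite{ap}.

\begin{proof}[Proof of Theorem \ref{thm:sdb}]
By Kolmogorov's criterion, stochastic detailed balance means that $R_\gamma(n)=1$ for all $V>0$ whenever the closed word $\gamma$, started at $n$, traces a cycle of edges. For fixed $\gamma$, this applies to every $n$ with sufficiently large coordinates. Hence $R_\gamma\equiv1$, which proves necessity.

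Conversely, inserting a pair $(\omega,-\omega)$ into a word does not change $R_\gamma$. So $R_\gamma$ is defined for $\gamma$ in the free group on $\omega_1,\dots,\omega_r$, and $R_{\gamma\gamma'}(n)=R_\gamma(n)R_{\gamma'}(n+s)$, where $s$ is the sum of the letters of $\gamma$. It follows that the closed words with $R_\gamma\equiv1$ form a normal subgroup. The basic cycles are the relators of a presentation of $\Lambda$, so this subgroup contains every closed word. Along a cycle of edges, all numerators and denominators in $R_\gamma(n)$ are positive, even if the cycle touches the boundary of the orthant. We may therefore evaluate the identity $R_\gamma\equiv1$ there, which gives Kolmogorov's condition.
\end{proof}

\section{Proof of Theorem \ref{thm:form}}\label{sec:form}
The two directions are proved in the next two lemmas.

\begin{lemma}
Every global potential has the form \eqref{eq:form} with (a)--(c).
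\end{lemma}
\begin{proof}
Use a basis of $\Lambda$ to introduce affine coordinates $y_1,\dots,y_m$ on $x^0+\Sp$. Each $\exp(\partial_iG)$ is a product of integer powers of the $Q_\omega$. Factoring over $\mathbb C$, write
\[
\exp(\partial_iG)=c_i\prod_kq_k^{\alpha_{ki}},\qquad\alpha_k\in\Z^m\setminus\{0\},
\]
where the $q_k\in\mathbb C[y]$ are irreducible and pairwise non-proportional, and each divides the restriction of some $Q_\omega$. The identity $\partial_j\partial_iG=\partial_i\partial_jG$ reads
\[
\sum_k\frac{\alpha_{ki}\partial_jq_k-\alpha_{kj}\partial_iq_k}{q_k}=0.
\]
Thus $q_k$ divides the $k$th numerator, which has lower degree and so vanishes. Hence $q_k$ is a polynomial in $\alpha_k\cdot y$. Being irreducible, it can be rescaled to $q_k=\alpha_k\cdot y+\gamma_k$. Since the functions $\exp(\partial_iG)$ are real, the non-real $q_k$ come in conjugate pairs with the same $\alpha_k$.

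We claim that, for a suitable sign $\sigma_k$, the function $\sigma_kq_k$ agrees on $P$ with some $\ell_k$ as in (a). If $\gamma_k$ is real, then $q_k$ has constant sign on $P^\circ$, because $Q_\omega>0$ there. By Farkas' lemma, an affine function that is nonnegative on $P$ agrees on $P$ with one having nonnegative coefficients. This proves the claim for real $\gamma_k$.

If $\gamma_k$ is not real, it suffices in the same way to show that $\mathrm{Re}\,q_k$ is bounded above or below on $P$. Suppose not. Then its linear part takes both signs on the recession cone $\mathcal K=\Sp\cap\R^d_{\ge0}$, and so vanishes at a relative interior point $v$ of $\mathcal K$. Let $J$ be the support of $v$, so that $\mathcal K\subset\R^J$. The polynomial $z\mapsto Q_\omega(x^0+z)$ on $\R^J$ has nonnegative coefficients, so its top-degree part is positive at $v$. On the span of $\mathcal K$, however, this top-degree part is divisible by the linear part of $q_k$. This contradiction proves the claim. We choose the same $\sigma_k$ and $a_k$ for conjugate factors.

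Now $\partial_i(\sigma_k\ell_k\log\ell_k)=\alpha_{ki}(\log\ell_k+1)$. The sum over $k$ is real and differs from $\partial_iG$ by a constant. This gives \eqref{eq:form}, and (c) holds because $G$ is Lipschitz on $P$.
\end{proof}

\begin{lemma}
Every function \eqref{eq:form} with (a)--(c) is the global potential of a network with reaction vectors $\Omega$ and local detailed balance.
\end{lemma}
\begin{proof}
We first extend $G=U-\sum_jx_j(\log x_j-1)$ to $\R^d_{>0}$ so that its derivatives along $\Sp$ remain bounded. Add a coordinate $x_{d+1}$ and regard $P$ as the slice $x_{d+1}=1$ of the cone
\[
\mathcal C=\{(x,x_{d+1})\in\R^{d+1}_{\ge0}:x-x_{d+1}x^0\in\Sp\}.
\]
For a proper face $F$ of $\mathcal C$, let $\phi_F$ be the sum of the coordinates that vanish on $F$. If a linear form $m$ is nonnegative on $\mathcal C$ with zero set $F$, then $m-\delta\phi_F\ge0$ on $\mathcal C$ for small $\delta>0$, as one checks on the extreme rays. By Farkas' lemma, $m$ agrees on $\mathcal C$ with a form whose coefficients are positive on the variables of $\phi_F$ and zero elsewhere. Let $m_0$ and $m_k$ be such representatives of $x_{d+1}$ and $a_k\cdot x+|\beta_k|x_{d+1}$, with faces $F_0$ and $F_k$, chosen equal for conjugate pairs. Put
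\[
\tilde\ell_k=m_k+(\beta_k-|\beta_k|)m_0.
\]
If $\beta_k$ is real, then $\tilde\ell_k=m_k$. Otherwise $F_k\subset F_0$, and $|\tilde\ell_k|^2$ is a positive definite quadratic form in $(m_k,m_0)$. In both cases, $|\tilde\ell_k|/\phi_{F_k}$ is bounded above and away from zero on the positive orthant.

Extend $G$ by replacing $\ell_k\log\ell_k$ with $\tilde\ell_k\log(\tilde\ell_k/m_0)$, evaluated at $x_{d+1}=1$. Since $(\omega,0)$ lies in the span of $\mathcal C$, we have $\omega\cdot\nabla m_0=0$ and $\omega\cdot\nabla\tilde\ell_k=a_k\cdot\omega$. Therefore, on $\R^d_{>0}$,
\begin{equation}\label{eq:faces}
\omega\cdot\nabla G=\mathrm{const}+\sum_k\sigma_k(a_k\cdot\omega)\log\frac{|\tilde\ell_k|}{m_0}=\sum_Fz_F\log\phi_F+O(1),
\end{equation}
with integers $z_F$ that add up to zero. By (c) and homogeneity, the last sum is bounded on the relative interior of $\mathcal C$. Suppose that some $z_F\ne0$, and take such a face $F$ maximal under inclusion. As we approach a relative interior point of $F$, exactly one term of the sum is unbounded, which is impossible. Hence all $z_F$ vanish, and $\omega\cdot\nabla G$ is bounded on $\R^d_{>0}$.

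We now build the network. P\'olya's theorem \cite[Theorem 56]{hlp} states that a form which is positive on the standard simplex has positive coefficients after multiplication by a high power of the sum of its variables. Applying it to the binary forms $|\tilde\ell_k|^2$ and using (a), (b), and \eqref{eq:faces}, we obtain $\exp(\omega_p\cdot\nabla G)=A/B$ for polynomials $A,B$ in $x$ with positive coefficients. Since $\log(A/B)$ is bounded, $A$ and $B$ have the same Newton polytope. Let $X$ be the union of their supports. There is an integer $q\ge1$ such that $qz$ is a sum of $q$ vertices of the polytope for each $z\in X$. For $N=q|X|$, a sum of $N+1$ elements of $X$ repeats some element $q$ times, so it can be rewritten with a vertex as one of its terms. Consequently
\[
Q_{-\omega_p}=A(A+B)^N\quad\text{and}\quad Q_{\omega_p}=B(A+B)^N
\]
both have the support of $(A+B)^{N+1}$. These polynomials define a reversible network for which \eqref{eq:U} holds on all of $\R^d_{>0}$.
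\end{proof}

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}
Assume local detailed balance. Let $\pi$ be a positive solution of \eqref{eq:bal}, scaled so that $\pi(n^0)=1$. We compare it with
\[
\mu(n)=\frac{V^{|n|}}{n!}\,e^{-VG(n/V)},\qquad n!=\prod_jn_j!.
\]
By Stirling's formula, $\log\mu(n)=-VU(n/V)+O(\log V)$ when $n/V$ is bounded. For an edge $e=(n,n+\omega)$ of $\Gamma_V$, put
\[
\eps(e)=\log\frac{\mu(n)\lambda_\omega(n)}{\mu(n+\omega)\lambda_{-\omega}(n+\omega)}.
\]

\begin{lemma}\label{lem:eps}
We have $|\eps(e)|\le C$ for all edges. For each $R$, we have $\lambda_\omega(n)|\eps(e)|=o(V)$ uniformly over the edges with $\|n\|\le RV$.
\end{lemma}
\begin{proof}
Let $m=n-\omega^-$, and obtain $Q^V_{\pm\omega}(m)$ from $Q_{\pm\omega}$ by replacing each monomial $x^\kappa$ with $V^{-|\kappa|}(m)_\kappa$. Cancelling factorials gives
\[
\eps(e)=V\Big[G\Big(\frac{n+\omega}V\Big)-G\Big(\frac nV\Big)\Big]-\log\frac{Q^V_{-\omega}(m)}{Q^V_\omega(m)}.
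\]
Both terms are bounded, because $Q_\omega$ and $Q_{-\omega}$ have the same monomials. Now consider edges with $n/V\to x$. If $f_\omega(x)=0$, then $\lambda_\omega(n)=o(V)$. Otherwise $Q_\omega(x)$ and $Q_{-\omega}(x)$ are positive, so $g_\omega$ extends continuously to $x$ and both terms tend to $g_\omega(x)$. Uniformity follows by compactness.
\end{proof}

Let $K$ be the largest order $|\nu|$ of a complex, and let $L_0=\sum_p\|\omega_p\|$. Call a state \emph{deep} if all its coordinates are at least $L_0+2K$. For deep $n,n'$ with $n'-n\in\Lambda$, the \emph{straight path} from $n$ to $n'$ is
\[
t\mapsto n+\sum_p\lfloor t\,\xi_p(n'-n)\rfloor\,\omega_p,\qquad0\le t\le1,
\]
with simultaneous jumps made one after another. At time $t$ it is within distance $L_0$ of $(1-t)n+tn'$, so all its steps are edges. A time interval of length $\delta$ contains at most $C(1+\delta\|n'-n\|)$ steps. In particular, $\Gamma_V$ contains all deep points of $n^0+\Lambda$, and every point of $P$ is a limit of points of $\Gamma_V/V$.

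\begin{lemma}\label{lem:deep}
Every state of $\Gamma_V$ is joined to a deep state by at most $C$ edges.
\end{lemma}
\begin{proof}
We use a translation argument that also appears in \cite{cc,pdzl}. The set of states from which a deep state is reachable does not depend on $V$ and contains $\Gamma_V$. By Dickson's lemma, it has finitely many coordinatewise minimal elements. Choose a path to a deep state from each of them. Translating such a path by a nonnegative vector gives another path to a deep state, of the same length.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $V\to\infty$ has a subsequence along which $-V^{-1}\log\pi(n_V)\to I(x)$ whenever $n_V\in\Gamma_V$ and $n_V/V\to x$. The function $I$ is continuous on $P$ and locally Lipschitz on $P^\circ$.
\end{lemma}
\begin{proof}
Consider states of norm at most $RV$; constants may depend on $R$. By \eqref{eq:bal}, $\pi(n)\lambda_\omega(n)\le CV\pi(n+\omega)$. If all coordinates of $n$ are at least $k$, with $2K\le k\le V$, then $\lambda_\omega(n)\ge cV(k/V)^K$. So $\log\pi$ changes by at most $C\log(3V/k)$ along an edge between two such states. Fix $\delta\in(0,1]$ and let $V$ be large. Straight paths give
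\begin{equation}\label{eq:lip}
|\log\pi(n)-\log\pi(n')|\le C\|n-n'\|\log(3/\delta)\quad\text{if all }n_j,n'_j\ge\delta V.
\end{equation}
Given an arbitrary $n$, move to a deep state by Lemma \ref{lem:deep}. This changes $\log\pi$ by $O(\log V)$, since positive rates are at least $cV^{1-K}$. Then follow the straight path towards $n^0$ until time $\delta$. At time $t$ all coordinates are at least $2K+ctV$, so the total change in $\log\pi$ is at most
\[
C\log V+CV\int_0^\delta\log(3/t)\,\dd t\le C'V\delta\log(3/\delta).
\]
The choice $\delta=1$ shows that $V^{-1}\log\pi$ is bounded. For general $\delta$, the endpoint is within $C\delta V$ of $n$ and has coordinates at least $c\delta V$. Applying \eqref{eq:lip} to two such endpoints, we get
\[
|\log\pi(n)-\log\pi(n')|\le CV\delta\log(3/\delta)\quad\text{if }\|n-n'\|\le\delta V.
\]
The Arzel\`a-Ascoli diagonal argument now gives a continuous limit $I$, and \eqref{eq:lip} gives the Lipschitz property.
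\end{proof}

In the next three lemmas we assume (a) and work along such a subsequence. Let
\[
E=\{x\in P:f_\omega(x)=f_{-\omega}(x)\text{ for all }\omega\in\Omega\}.
\]
Every point of $E$ is an equilibrium, so $E\cap\partial P$ is finite.

\begin{lemma}\label{lem:finite}
The functions $U$ and $I$ take finitely many values on $E$.
\end{lemma}
\begin{proof}
Let $I$ be differentiable at $x\in P^\circ$, with gradient $\theta\in\Sp$. There is a $C^1$ function $h$ on $x^0+\Sp$ with $\nabla h(x)=\theta$ such that $I-h$ has a strict local maximum at $x$ \cite[Section 10.1.2]{evans}. Extend $h$ to be constant along $\Sp^\perp$. Then $-V^{-1}\log\pi(n)-h(n/V)$ has local maxima at states $n$ with $n/V\to x$. At these states, $\pi(n-\omega)/\pi(n)\ge e^{\omega\cdot\theta+o(1)}$ for every $\omega$. So \eqref{eq:bal} gives $H(x,\theta)\le0$, that is,
\[
\sum_\omega f_\omega(x)(e^{\omega\cdot\theta}-1-\omega\cdot\theta)\le-\theta\cdot b(x).
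\]
On compact subsets of $P^\circ$, the gradient $\theta$ is bounded and the left side is at least $c\|\theta\|^2$. Hence $\|\nabla I\|\le C\|b\|$ almost everywhere on such sets. As $I$ is locally Lipschitz, it follows that $I(x)-I(z)=O(\|x-z\|^2)$ at each $z\in E\cap P^\circ$. By \eqref{eq:U}, the same is true of $U$. The semialgebraic set $E\cap P^\circ$ is a finite union of connected smooth submanifolds \cite[Section 2.9]{bcr}, and both functions are constant on each of them.
\end{proof}

\begin{lemma}\label{lem:coercive}
We have $I\ge U/2-C$ on $P$.
\end{lemma}
\begin{proof}
For $0<\delta\le1/2$, let $x'=(1-\delta)x+\delta x^0$ and $h(x)=U(x')/(2-2\delta)$. This function is smooth up to the boundary. By \eqref{eq:U} and the bound $f_\omega(x)\le(1-\delta)^{-K}f_\omega(x')$,
\[
H(x,\nabla h(x))\le\sum_\omega\Big[(1-\delta)^{-K}\sqrt{f_\omega(x')f_{-\omega}(x')}-f_\omega(x)\Big].
\]
As $\delta\to0$, the right side converges locally uniformly on $P$ to $-\frac12\sum_\omega(\sqrt{f_\omega}-\sqrt{f_{-\omega}})^2$, which is negative off $E$. Also $h\to U/2$ locally uniformly, and $h(x)\to\infty$ as $\|x\|\to\infty$ uniformly in $\delta$.

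By Lemma \ref{lem:finite}, there is $u_0$ with $U/2\le u_0$ on $E\cup\{x^0\}$. Sublevel sets of $U$ in $P$ are compact, so it suffices to treat $y\in P$ with $U(y)/2\ge u_0+5$. Put $u_1=U(y)/2+2$. Fix $\delta$ so small that, within $P$, we have $|h-U/2|\le1$ at $y$ and on $\{h\le u_1\}$, and $H(x,\nabla h)<0$ on the compact set $\{u_0+2\le h\le u_1\}$. Let $F(n)=\exp(V\hat h(n/V))$, where $\hat h$ is $h$ truncated to the interval $[u_0+2,u_1]$. Then $F$ is constant outside a finite subset of $\Gamma_V$. Since $\cL e^{Vh(\cdot/V)}=Ve^{Vh}[H(\cdot,\nabla h)+o(1)]$ when $n/V$ is bounded, we get
\[
\cL F(n)\le\begin{cases}0,&h(n/V)\ge u_1,\\-F(n),&u_0+3\le h(n/V)<u_1,\\CVe^{V(u_0+3)},&h(n/V)<u_0+3.\end{cases}
\]
States with $n/V\to y$ fall under the second case. The third case contains $O(V^d)$ states. Thus $\sum\pi\cL F=0$ yields
\[
I(y)\ge h(y)-u_0-3+\min\{I(x):x\in P,\ U(x)/2\le u_0+4\}.
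\]
The minimum does not depend on $y$, and $h(y)\ge U(y)/2-1$.
\end{proof}

The following lemma is the main step. The net stationary flux through a level set of $\mu/\pi$ is zero, and we show that this forces every level set of $I-U$ to meet $E$.

\begin{lemma}\label{lem:level}
Let $w=I-U$. Then $w(y)\in w(E)$ for every $y\in P$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coercive}, choose $R>\|y\|$ such that $I(x)\ge I(y)+1$ for $x\in P$ with $\|x\|\ge R$. Let $B=\{n\in\Gamma_V:\|n\|\le RV\}$ and $\varphi=\log(\mu/\pi)$, so that $\varphi(n)/V\to w(x)$ when $n/V\to x$. Fix $M\ge1$ and put
\[
a(t)=e^{-M|t-Vw(y)|},\quad A(t)=\int_{Vw(y)}^ta(s)\,\dd s,\quad\chi(n)=\pi(n)a(\varphi(n)),\quad Z=\sum_{n\in B}\chi(n).
\]
Then $a\le1$, $|A|\le1$, and $Z\ge e^{-VI(y)-o(V)}$. For an edge $e=(n,n')$ with $n'=n+\omega$, put
\[
J(e)=\pi(n)\lambda_\omega(n),\qquad\chi(e)=\chi(n)\lambda_\omega(n),\qquad\Delta(e)=\varphi(n')-\varphi(n).
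\]
By definition, $J(\bar e)=J(e)\exp(-\Delta(e)-\eps(e))$. By the choice of $R$, the edges with exactly one endpoint in $B$ have total $J$-weight $o(Z)$. From now on, sums over $e$ run over the edges with both endpoints in $B$. We have $\sum_e\chi(e)\le CVZ$ and, by Lemma \ref{lem:eps},
\begin{equation}\label{eq:small}
\sum_e\chi(e)|\eps(e)|=o(VZ).
\end{equation}

Multiply \eqref{eq:bal} by $A(\varphi(n))$ and sum over $B$. This gives $\sum_eT(e)=o(Z)$, where
\begin{align*}
T(e)&=[J(e)-J(\bar e)]\,[A(\varphi(n'))-A(\varphi(n))]\\
&=\chi(e)\,[1-\exp(-\Delta-\eps)]\int_0^{\Delta}\frac{a(\varphi(n)+t)}{a(\varphi(n))}\,\dd t.
\end{align*}
The integrand lies between $\exp(-M|t|)$ and $\exp(M|t|)$. If $T(e)<0$, then $\Delta$ and $\Delta+\eps$ have opposite signs, so $|\Delta|\le|\eps|\le C$ and $|T(e)|\le C_M\chi(e)|\eps|$. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:T}
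\sum_e|T(e)|=o(VZ).
\end{equation}

Fix $\tau\in(0,1)$, and call $e$ \emph{good} if $|\eps|\le\tau$ and $|\Delta|\le2\tau$. This property is invariant under reversal. If $|\eps|\le\tau$ and $|\Delta|>2\tau$, then $T(e)\ge c_{M,\tau}\chi(e)$. Hence, by \eqref{eq:small} and \eqref{eq:T}, the edges that are not good have total $\chi$-weight $o(VZ)$. On good edges, $|\log(\chi(\bar e)/\chi(e))|\le(2M+3)\tau$. Letting $V\to\infty$ and then $\tau\to0$, we obtain
\begin{equation}\label{eq:rev}
\sum_e|\chi(e)-\chi(\bar e)|=o(VZ).
\end{equation}

Let $\psi=f_\omega-f_{-\omega}$. Along an edge, $\psi(n/V)$ changes by $O(1/V)$. Pairing each edge in direction $\omega$ with its reversal and using \eqref{eq:rev}, we find
\[
\sum_{n\in B}\chi(n)\psi(n/V)[\lambda_\omega(n)-\lambda_{-\omega}(n)]=o(VZ),\quad\text{so that}\quad\sum_{n\in B}\chi(n)\psi(n/V)^2=o(Z).
\]
Thus any weak limit point of the probability measures $Z^{-1}\sum_{n\in B}\chi(n)\delta_{n/V}$ is supported on $E$. Since $-V^{-1}\log\chi\to I+M|w-w(y)|$ and $|B|=O(V^d)$, the lower bound on $Z$ shows that it is also supported on $\{I+M|w-w(y)|\le I(y)\}$. Therefore some $z\in E$ satisfies
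\[
|w(z)-w(y)|\le\big(I(y)-\min_PI\big)/M.
\]
The number $M$ is arbitrary, and $w(E)$ is finite by Lemma \ref{lem:finite}. So $w(y)\in w(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Assume (a). By Lemmas \ref{lem:finite} and \ref{lem:level}, the continuous function $I-U$ takes finitely many values on the convex set $P$, so it is constant. Hence every subsequential limit in Lemma \ref{lem:compact} equals $U-U(x^0)$. This proves \eqref{eq:ratio}.

Assume (b), and let $\pi$ be the reversible measure with $\pi(n^0)=1$. Then $\varphi=\log(\mu/\pi)$ changes by $-\eps(e)$ along each edge $e$. Join $n^0$ to $n\in\Gamma_V$ by a straight path followed by at most $C$ edges, using Lemma \ref{lem:deep}. Lemma \ref{lem:eps} gives $|\varphi(n)-\varphi(n^0)|\le C(1+\|n-n^0\|)$, and hence $\pi(n)\le e^{C(V+|n|)}V^{|n|}/n!$. So $\sum_n\pi(n)(1+\sum_\omega\lambda_\omega(n))<\infty$, and $\pi$ is proportional to $\pi^V$. The same bound gives
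\begin{equation}\label{eq:tail}
\pi^V(|n|\ge RV)\le e^{-RV}\sum_ne^{|n|}\pi(n)\le e^{(C'-R)V}.
\end{equation}
If $n/V$ is bounded, the edges of the straight path before time $1-\delta$ have rates at least $c_\delta V$, so $\eps=o(1)$ on them. At most $C(1+\delta V)$ edges remain. Thus $\varphi(n)-\varphi(n^0)=o(V)$, which is \eqref{eq:ratio}.

Finally, \eqref{eq:ratio} holds uniformly on bounded sets, and these contain $O(V^d)$ points of $\Gamma_V/V$. Under tightness, a large ball containing a minimizer of $U$ has probability between $1/2$ and $1$. Summing over this ball gives \eqref{eq:abs}. The laws are exponentially tight by \eqref{eq:tail} in case (b), and have uniformly bounded supports if $P$ is bounded. In these cases, summing \eqref{eq:abs} over open and closed sets gives the large deviation principle.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
In our network, two species $S_1$ and $S_2$ are converted into each other through two channels, one of which produces $S_3$. When only five molecules of $S_1$ and $S_2$ are present, falling factorials create a drift in $S_3$ that $U$ does not detect. We begin with this effect.

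\begin{lemma}\label{lem:six}
For $\varrho>0$, consider the chain on $\{(n_1,n_2)\in\Z^2_{\ge0}:n_1+n_2=5\}$ in which, for $i+j=4$, the jump $(i+1,j)\to(i,j+1)$ and its reversal occur through two channels with rates
\[
\begin{array}{lll}
&\text{forward}&\text{backward}\\
\text{channel 1:}&3(i+1)(i+4),&3(j+1)(8-i),\\
\text{channel 2:}&(i+1)(i^2+5i+12),\quad&\varrho\,(j+1)(24+4i-i^2).
\end{array}
\]
Let $m(\varrho)$ be the total stationary net forward current through channel 2. There is $\kappa\in(0,1/2]$ such that $m(\varrho)<0$ for all $\varrho\ge1-\kappa$.
\end{lemma}
\begin{proof}
We have $(24+4i-i^2)(i+4)-(i^2+5i+12)(8-i)=3ij$. So for $\varrho\ge1$, the ratio of the forward to the backward rate in channel 2 is at most that in channel 1, with strict inequality if $ij>0$. In a finite birth-death chain, the stationary net currents between two neighboring states add up to zero. Hence the current in channel 2 is nonpositive, and negative if $ij>0$. Thus $m<0$ on $[1,\infty)$, and the lemma follows by continuity.
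\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\zeta,\eta\in(0,1)$ be small parameters, chosen in this order. Put
\begin{gather*}
s=x_1+x_2,\qquad u=2x_1+x_2,\qquad v=x_1+2x_2,\\
\alpha(t)=(1+t)^2,\qquad\beta(t)=(1-\kappa)(t+300)(1+\zeta t),\qquad\rho(t)=t\beta(t)/\alpha(t).
\end{gather*}
Writing $f_p^\pm$ and $\lambda_p^\pm$ for $f_{\pm\omega_p}$ and $\lambda_{\pm\omega_p}$, define the network by
\[
\begin{array}{lll}
\omega_1=(-1,1,0),\quad&f_1^+=x_1su\,\alpha(x_3),\quad&f_1^-=x_2sv\,\alpha(x_3),\\
\omega_2=(-1,1,1),&f_2^+=x_1u^2\alpha(x_3),&f_2^-=x_2x_3uv\,\beta(x_3),\\
\omega_3=(1,0,0),&f_3^+=\eta s^5,&f_3^-=x_1s^2u^2v,\\
\omega_4=(0,1,0),&f_4^+=\eta s^5,&f_4^-=x_2s^2uv^2.
\end{array}
\]
In each row, $Q_\omega$ and $Q_{-\omega}$ have the same monomials, so this is a reversible mass action network. Differentiation shows that \eqref{eq:U} holds for $U=U_1(x_1,x_2)+U_2(x_3)$, where
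\begin{gather*}
U_1=x_1\log x_1+x_2\log x_2+u\log u+v\log v-3s\log s-(1+\log\eta)s,\\
U_2(x_3)=\int_0^{x_3}\log\rho(t)\,\dd t.
\end{gather*}
So local detailed balance holds. All rates vanish where $s=0$, and any absent species is produced where $s>0$, except that $S_3$ also needs $x_1>0$. Hence the boundary equilibria are exactly the points with $s=0$, which proves (a).

The function $U_1$ differs from $x_1\log x_1+x_2\log x_2$ by a Lipschitz function, so its minimum is attained only at positive points. Its only critical point is $x_1=x_2=8\eta/27$. Next, $\rho\ge1-\kappa$ on $[1,\infty)$ and $\rho>20$ on $[1,5]$. For $\zeta=0$ we would have $\rho(t)\to1-\kappa$ and $U_2(t)\to-\infty$. We can therefore fix $\zeta>0$ with $\inf U_2<\min_{[0,5]}U_2$. Since $\rho(0)=0$ and $\rho(t)\to\infty$, the cubic equation $\rho=1$ has one root in $(0,1)$ and two in $(5,\infty)$. The largest root $t^*$ is the unique global minimizer of $U_2$, and it does not depend on $\eta$. This proves (b), with $x^*=(8\eta/27,8\eta/27,t^*)$. We take $O=\{s\le\eta,\ |x_3-t^*|\le1\}$.

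Let $N=n_1+n_2$. Then $\Gamma_V=\{N\ge5\}$. The polynomial $s^k$ corresponds to the rate $V^{1-k}(N)_k$, and coefficientwise inequalities between polynomials pass to the rates. Since $s\le u,v\le2s$ coefficientwise,
\begin{equation}\label{eq:rates}
\begin{gathered}
\lambda_2^+\le2\lambda_1^+,\qquad\lambda_1^++\lambda_1^-\ge V^{-2}(N)_3(1+n_3/V),\\
\lambda_3^+=\lambda_4^+=\eta V^{-4}(N)_5,\qquad V^{-5}(N)_6\le\lambda_3^-+\lambda_4^-\le8V^{-5}(N)_6.
\end{gathered}
\end{equation}
Similarly, $\lambda_2^-\ge20\lambda_1^-$ if $V\le n_3\le5V$, and also if $n_3$ is large enough. Put $Y=n_3-0.9\,n_2$. For fixed $V$, these bounds give $\cL(Y+2N)\to-\infty$ as $\|n\|\to\infty$, so Foster's criterion confirms non-explosion and positive recurrence directly. Write $\pi=\pi^V$ and
\[
B=\{N\le V/10,\ n_3\le5V\},\quad B'=B\cap\{N=\lfloor V/10\rfloor\},\quad\Pi=e^{-2V}\pi(B)+\pi(B').
\]
We bound $\pi(n/V\in O)$ in terms of $\Pi$ in three steps.

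\emph{Step 1: the barrier.} Suppose $N\le V/10$ and $V\le n_3\le5V$. The jumps $\pm\omega_3$ do not change $Y$, and $\omega_4$ decreases it. So the bounds above give
\begin{align*}
e^{-Y}\cL e^Y&\le\lambda_1^+\big[e^{-0.9}-1+2(e^{0.1}-1)\big]+\lambda_1^-\big[e^{0.9}-1+20(e^{-0.1}-1)\big]+(e^{0.9}-1)\lambda_4^-\\
&\le-\tfrac13V^{-2}(N)_3+12V^{-5}(N)_6\le-V^{-2}.
\end{align*}
Let $F=1$ where $N>V/10$. Elsewhere, let $\log F$ be $Y-4V$ truncated to $[-2V,0]$. Then $F=1$ outside $B$, and $\cL F\le0$ wherever $F=1$. On $B'$ we have $\cL F\le CV$. On $B\setminus B'$, we have $\cL F\le CVe^{-2V}$ if $Y<2V+1$, and $\cL F\le-V^{-2}F$ if $2V+1\le Y<4V$. The last region contains the set $D=\{N=5,\ n_3=\lceil3V\rceil\}$, on which $F\ge e^{-V-5}$. Therefore $\sum\pi\cL F=0$ gives
\begin{equation}\label{eq:s1}
\pi(D)\le CV^3e^V\Pi.
\end{equation}

\emph{Step 2: drift along the boundary.} Consider the set $D'=\{N=5,\ \lceil3V\rceil\le n_3\le(t^*+3)V\}$, and write $t=n_3/V$. Expanding the falling factorials shows that on $D'$ the rates $\lambda_1^\pm,\lambda_2^\pm$ equal $V^{-2}\alpha(t)(1+O(1/V))$ times those of Lemma \ref{lem:six} with $\varrho=\rho(t)$. Let $\cL_\varrho$ be the generator of the six-state chain, and let $d_\varrho$ be its forward minus backward rate in channel 2, as a function of the state. The equation $\cL_\varrho\psi_\varrho+d_\varrho=m(\varrho)$ has a solution $\psi_\varrho$ that is smooth in $\varrho$. Put $\Phi(n)=n_3+\psi_{\rho(t)}(n_1,n_2)$. On $D'$, the jumps $\pm\omega_1,\pm\omega_2$ contribute
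\[
V^{-2}\alpha(t)\big[m(\rho(t))+O(1/V)\big]\le-cV^{-2}
\]
to the drift of $\Phi$. All other jumps have total rate $O(V^{-4})$.

Now let $F=\max\{(t^*+2)V-\Phi,0\}$ on $D'$, and $F=0$ elsewhere. Then $0\le F\le CV$, and $\cL F\ge0$ wherever $F=0$. On $D$ we have $\cL F\ge-C/V$. At all other states with $F>0$, we have $\cL F\ge cV^{-2}-CV^{-3}$. Hence
\begin{equation}\label{eq:s2}
\pi\big(N=5,\ |n_3/V-t^*|\le1\big)\le CV\pi(D).
\end{equation}

\emph{Step 3: reaching the boundary.} Let $n/V\in O$ and $N=k\ge6$. By \eqref{eq:rates}, one of the jumps $-\omega_3,-\omega_4$ has rate at least $cV(k/V)^6$. If it leads to $n'$, then \eqref{eq:bal} gives $\pi(n)\le C_1(V/k)^6\pi(n')$, where $C_1\ge1$ does not depend on $\eta$. Iterate until $N=5$, which leaves $n_3$ unchanged. The product of the factors is at most
\[
\exp\Big(V\int_0^\eta\log(C_1z^{-6})\,\dd z\Big)\le e^{V/2}
\]
if $\eta$ is small. There are $O(V^2)$ starting states for each $n_3$. With \eqref{eq:s1} and \eqref{eq:s2}, we conclude that
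\begin{equation}\label{eq:s3}
\pi(n/V\in O)\le CV^6e^{3V/2}\,\Pi.
\end{equation}

To prove (c), note that the indicator of $\{N\le k\}$ and its image under $\cL$ are bounded. So the stationary fluxes between $\{N=k\}$ and $\{N=k+1\}$ are equal, and \eqref{eq:rates} gives
\[
\pi(N=k+1)\le\frac{2\eta V}{k+1}\,\pi(N=k),\qquad k\ge5.
\]
For $k=\lfloor V/10\rfloor$ and small $\eta$, it follows that $\pi(B')\le5!\,(2\eta V)^{k-5}/k!\le e^{-2V}$. Thus $\Pi\le2e^{-2V}$, and \eqref{eq:s3} proves (c).

To prove (d), suppose that \eqref{eq:ratio} holds. Since $x^*$ minimizes $U$, we have $\pi(B)\le e^{o(V)}\pi(n/V\in O)$. On $\{s=1/10\}$ we have $U-\min U\ge U_1\ge\frac1{10}\log(1/\eta)-C_2$, with $C_2$ independent of $\eta$. For small $\eta$ this exceeds $3$, so $\pi(B')\le e^{-2V}\pi(n/V\in O)$. Then \eqref{eq:s3} gives $\pi(n/V\in O)\le e^{-V/2+o(V)}\pi(n/V\in O)$, which is impossible.
\end{proof}

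\end{document}
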